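# A short proof of the Dekking–Simon theorem on differences of random Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekking and Simon proved that the difference of two independent $M$-adic random Cantor sets contains an interval if all cyclic correlations of the retention probabilities exceed 1, and contains none if two consecutive correlations are below 1. We derive both statements from one counting identity. The only results quoted in the proof are Hoeffding's inequality and Lévy's zero–one law. The proof allows arbitrary dependence between sibling intervals, so it also removes the extra hypotheses from the later versions of Dekking–Kuijvenhoven and Dekking–Don.

## 1. Introduction

### The theorem

Fix an integer $M\ge2$. For $n\ge0$ and $r\in\mathbb Z$ put $I_n(r)=[rM^{-n},(r+1)M^{-n}]$.

Let $S$ and $T$ be random subsets of $\{0,\dots,M-1\}$ with arbitrary laws. Take copies $S_{n,a}$ of $S$ and $T_{n,b}$ of $T$, for $n\ge0$ and $0\le a,b<M^n$, all mutually independent. Set $A_0=B_0=\{0\}$ and
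$$A_{n+1}=\{Ma+i: a\in A_n,\ i\in S_{n,a}\},\qquad B_{n+1}=\{Mb+j: b\in B_n,\ j\in T_{n,b}\}.$$
The two random Cantor sets are $F_1=\bigcap_nF_1^n$ and $F_2=\bigcap_nF_2^n$, where
$$F_1^n=\bigcup_{a\in A_n}I_n(a),\qquad F_2^n=\bigcup_{b\in B_n}I_n(b).$$
Write $p_i=\mathbb P(i\in S)$ and $q_j=\mathbb P(j\in T)$. The *cyclic correlations* are
$$\gamma_k=\sum_{i=0}^{M-1}p_i\,q_{i+k}\qquad(\text{indices modulo }M).$$

**Theorem.**

**(a)** *If $\gamma_k>1$ for all $k$, then almost surely on the event $\{F_1\neq\emptyset,\ F_2\ne\emptyset\}$ the set $F_2-F_1$ contains an interval.*

**(b)** *If $\gamma_k<1$ and $\gamma_{k+1}<1$ for some $k\in\{0,\dots,M-1\}$, then almost surely $F_2-F_1$ contains no interval.*

Theorem 1 of Dekking and Simon [DS] is the case where $S$ and $T$ have the same law and each digit $i$ is retained independently with probability $p_i\in[0,1]$. Their extension to two different probability vectors [DS, §4.4] is also included. Their indexing there replaces $k$ by $-k$, which changes neither hypothesis.

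### Previous proofs

The proof of (a) in [DS] cuts the squares of $F_1^n\times F_2^n$ into left and right triangles and matches these into "$\Delta$-pairs". A three-colour lemma sorts the pairs into independent families. The large deviation argument of Falconer and Grimmett [FG] then gives an interval with positive probability, and a Hausdorff dimension argument makes this almost sure.

Dekking and Kuijvenhoven [DK] extended that proof to dependent digits under a *joint survival condition*. Dekking and Don [DD] weakened this to a *distributed growth condition*, recalled in Section 5. Both papers keep the $\Delta$-pair scheme.

Rams and Simon [RS] treat sums of several homogeneous fractal percolations, and Shmerkin and Suomala [SS] obtain results on sumsets by martingale methods. I know of no earlier proof of the full criterion in terms of the $\gamma_k$ that avoids the scheme of [DS].

### What is new

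The proof of (a) below rests on two observations.

1. **Pairs of intervals with the same difference modulo 1 reproduce independently.** Each such class receives offspring from only two classes of the previous level, and the two contributions can be estimated separately. Nothing has to be matched or coloured.
2. **It is enough to cover the circle $\mathbb R/\mathbb Z$ with many independent copies of $F_2-F_1$.** If finitely many closed sets cover the circle, one of them contains an interval. With many copies every class is large from the start, so one union bound handles all levels.

The statement is also stronger than those in [DS, DK, DD], since it makes no assumption on the joint laws. Part (b) is the first-moment argument of [DS], written in our notation.

### Tools

We use two textbook results.

* **Hoeffding's inequality** [H, Theorem 2]. If $X_1,\dots,X_s$ are independent, take values in $[0,M]$ and have mean $\mu$, then for $\delta>0$,
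$$\mathbb P\big(X_1+\dots+X_s<(\mu-\delta)s\big)\le e^{-2\delta^2s/M^2}.$$
* **Lévy's zero–one law** [W, §14.2]. If $(\mathcal F_n)$ is a filtration and $H\in\sigma(\bigcup_n\mathcal F_n)$, then $\mathbb P(H\mid\mathcal F_n)\to\mathbf 1_H$ almost surely.

## 2. The counting identity

Put $D=F_2-F_1$ and $D_n=F_2^n-F_1^n$. Subtracting intervals gives
$$D_n=\bigcup_{a\in A_n,\ b\in B_n}\big(I_n(b-a-1)\cup I_n(b-a)\big).\tag{1}$$
The compact sets $D_n$ decrease to $D$. Indeed, if $x\in D_n$ for all $n$, then the nested nonempty compact sets $F_1^n\cap(F_2^n-x)$ have a common point.

Run $K\ge1$ independent copies of the whole construction. Let $\mathcal F_n$ be generated by the sets $S_{t,a},T_{t,b}$ with $t<n$ in all the copies.

A *pair* of level $n$ is an element $(a,b)$ of $A_n\times B_n$ in one of the copies. Its *class* is $b-a$ modulo $M^n$. For $r\in\mathbb Z$, let $N_n(r)$ be the number of level-$n$ pairs of class $r$, summed over the $K$ copies. In particular, $N_0(r)=K$ for every $r$.

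The *children* of a level-$n$ pair $(a,b)$ are the pairs $(Ma+i,Mb+j)$ with $i\in S_{n,a}$ and $j\in T_{n,b}$. Let $\xi_d(a,b)$ be the number of children with $j-i=d$. Then $0\le\xi_d(a,b)\le M$, and given $\mathcal F_n$ its mean is
$$m_d=\sum_{\substack{0\le i,j<M\\ j-i=d}}p_iq_j.$$
Note that $m_k+m_{k-M}=\gamma_k$ for $0\le k\le M$.

**Lemma.** *For $n\ge0$, $r\in\mathbb Z$ and $0\le k\le M$,*
$$N_{n+1}(Mr+k)=\sum_{(a,b)\text{ of class }r}\xi_k(a,b)\ +\sum_{(a,b)\text{ of class }r+1}\xi_{k-M}(a,b),\tag{2}$$
*where the sums run over pairs of level $n$. Given $\mathcal F_n$, the terms within each sum are independent.*

*Proof.* A child has class $Mr+k$ exactly when
$$M(b-a)+(j-i)\equiv Mr+k\pmod{M^{n+1}}.$$
Since $|j-i|<M$, reduction modulo $M$ forces $j-i=k$ or $j-i=k-M$. The congruence then says that $(a,b)$ has class $r$ in the first case and class $r+1$ in the second. This proves (2).

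Within one copy and one class, $a$ determines $b$ and $b$ determines $a$. So different terms of the same sum use different sets $S_{n,a}$ and different sets $T_{n,b}$. These sets are independent of one another and of $\mathcal F_n$. ∎

The two sums in (2) may depend on each other. This will not matter.

## 3. Proof of (a)

**Step 1. For large $K$, with positive probability no class is ever empty.**

Choose $\delta>0$ with $\gamma_k\ge1+3\delta$ for all $k$. Put $c=2\delta^2/M^2$ and $w_n=K(1+\delta)^n$, and let
$$G_n=\{N_n(r)\ge w_n\text{ for all }r\}\in\mathcal F_n.$$
The event $G_0$ always holds.

Condition on $\mathcal F_n$, suppose that $G_n$ holds, and fix $r$ and $k$. Each sum in (2) has at least $s=\lceil w_n\rceil$ terms, all nonnegative. Apply Hoeffding's inequality to the first $s$ terms of each sum, in any fixed order. Except with conditional probability at most $2e^{-cw_n}$, we get
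$$N_{n+1}(Mr+k)\ge(m_k-\delta)s+(m_{k-M}-\delta)s=(\gamma_k-2\delta)s\ge w_{n+1}.$$
There are $M^{n+1}$ classes at level $n+1$, and $w_n\ge K(1+n\delta)$. Hence
$$\mathbb P(\text{some }G_n\text{ fails})\le\sum_{n\ge0}\mathbb P(G_n\setminus G_{n+1})\le\sum_{n\ge0}2M^{n+1}e^{-cK(1+n\delta)}.$$
This geometric series has first term $2Me^{-cK}$ and ratio $Me^{-cK\delta}$, so its sum is less than 1 for large $K$. Fix such a $K$.

**Step 2. The set $D$ contains an interval with positive probability.**

Write $D_n^\ell$ and $D^\ell$ for the difference sets of the $\ell$-th copy. Suppose that all the $G_n$ hold. Then for every $n$ and every $0\le r<M^n$, some level-$n$ pair has $b-a=r$ or $b-a=r-M^n$. By (1),
$$[0,1]\subset\bigcup_{\ell=1}^K\big(D_n^\ell\cup(D_n^\ell+1)\big)\qquad\text{for every }n.$$
Each of these $2K$ sets decreases with $n$, so their limits $D^\ell$ and $D^\ell+1$ also cover $[0,1]$.

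A finite union of closed sets with empty interior has empty interior, since any open interval can be shrunk to avoid the sets one at a time. So some $D^\ell$ contains an interval.

Let $H$ be the event that $D$ contains an interval, that is, $H=\bigcup_{n,r}\bigcap_t\{I_n(r)\subset D_t\}$. We have shown that
$$K\,\mathbb P(H)\ge\mathbb P(\text{all }G_n\text{ hold})>0.$$

**Step 3. From positive probability to almost surely.**

Return to a single copy. If $A_n$ and $B_n$ are nonempty, let $a$ and $b$ be their least elements. The descendants of $a$ and $b$ produce subsets
$$M^{-n}(a+F_1')\subset F_1,\qquad M^{-n}(b+F_2')\subset F_2,$$
where, given $\mathcal F_n$, the pair $(F_1',F_2')$ has the original law of $(F_1,F_2)$. If $F_2'-F_1'$ contains an interval, so does $D$.

Hence, almost surely on $\{F_1\ne\emptyset,\ F_2\ne\emptyset\}$, we have $\mathbb P(H\mid\mathcal F_n)\ge\mathbb P(H)$ for every $n$. By Lévy's law, $\mathbf 1_H\ge\mathbb P(H)>0$ almost surely on that event, so $H$ occurs there. ∎

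## 4. Proof of (b)

Take $K=1$. Put $\theta=\max(\gamma_k,\gamma_{k+1})<1$ and
$$u_n(r)=\max\big(\mathbb EN_n(r),\ \mathbb EN_n(r+1)\big).$$
By (1), the midpoint of $I_n(r)$ lies in $D_n$ only if some level-$n$ pair has $b-a\in\{r,r+1\}$. Therefore
$$\mathbb P(I_n(r)\subset D)\le2u_n(r).$$
Taking expectations in (2), once for $k$ and once for $k+1$, gives
$$u_{n+1}(Mr+k)\le\theta\,u_n(r).$$
Now $I_{n+1}(Mr+k)\subset I_n(r)$. Passing to this subinterval $t$ times in succession yields
$$\mathbb P(I_n(r)\subset D)\le2\theta^t\,u_n(r)\qquad\text{for every }t\ge 0,$$
so this probability is 0. Every nondegenerate interval contains one of the countably many intervals $I_n(r)$. Thus almost surely $D$ contains no interval. ∎

## 5. Comparison with earlier work

**What has been removed.** Lemma numbers refer to the arXiv version of [DS].

| Ingredient of [DS] | Replacement |
|---|---|
| Rotated squares, two types of triangle, products of expectation matrices | Identity (2) |
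| Matching into $\Delta$-pairs and the three-colour lemma (Lemma 3 and the appendix) | Within a class, $a$ and $b$ determine each other |
| Forcing initial growth and finding a first $\Delta$-pair (Lemmas 1 and 2) | $N_0(r)=K$, and the finite union in Step 2 |
| Infinite product of conditional probabilities (Lemma 4) | One geometric series |
| Hausdorff dimension of $F_1\times F_2$ and families of unaligned squares | Lévy's zero–one law |

**What has been kept.** Playing a large deviation bound against exponentially many columns is the idea of Falconer and Grimmett [FG], also used in [DS]. For $K=1$ the numbers $N_n(r)$ are, up to orientation, the total triangle counts of [DS]. The expectation of (2) appears as a recursion in [DK]. Independence within the class $r=0$ is used in [DD] to treat the critical case. Passing to independent copies and applying Lévy's law are standard probabilistic devices.

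**The gain in generality.** The conditions in [DK] and [DD] serve to start the exponential growth inside a single copy. The weaker one, the distributed growth condition, asks for the following. For each $k$ there are sets $X,Y$ with $\mathbb P(S=X)\,\mathbb P(T=Y)>0$ such that every residue modulo $M$ is a difference of an element of $X$ and an element of $Y$, and the residues $k$ and $k+1$ each arise at least twice. This forces $|X||Y|\ge M+2$.

The condition therefore fails when $M=h^2-1$ for an integer $h\ge2$ and $S,T$ are uniformly random $h$-element sets. In [DD] this case needs a separate argument with higher order Cantor sets. Here it follows at once from (a), because $\gamma_k=h^2/M>1$ for all $k$.
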